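\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathcal H}
\newcommand{\II}{\mathcal I}
\newcommand{\alp}{{\rm alp}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Strongly independent systems of word equations]{A length-free bound for strongly independent systems of word equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Holub and \v Zemli\v cka showed that the size of a system of word equations which is independent with respect to solutions of maximal rank is at most linear in the lengths of the equations. We remove the dependence on the lengths: such a system in $n$ unknowns has at most $20n-16$ equations. A bound depending on $n$ alone was previously known only for $n\le3$. The proof rests on a structure theorem for solutions of rank $n-1$, by which most of them can be turned into solutions of equations in one unknown.
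\end{abstract}

\maketitle

\section{Introduction}

An independent system of word equations in $n$ unknowns is finite \cite{AL,Guba}, and it can have $\Theta(n^4)$ equations \cite{KP}. Whether its size is bounded by any function of $n$ is a long-standing open problem.

For general $n$, the known upper bounds concern \emph{strongly independent} systems, whose independence is witnessed by solutions of the maximal rank $n-1$. In three unknowns this covers every independent system of at least two equations with a nonperiodic solution. Saarela \cite{Saarela} encoded equations by polynomials and obtained a bound quadratic in the length of the shortest equation. Holub and \v Zemli\v cka \cite{HZ} improved it: a strongly independent system $E_1,\dots,E_m$ satisfies $m\le|E_1|+|E_2|+2$, and also $m\le2(|E_1|_x+|E_1|_y)+2$ for suitable unknowns $x,y$.

Later progress has been confined to three unknowns. Nowotka and Saarela \cite{NS18} used the classification of three-generator subsemigroups of a free semigroup, due to Budkina and Markov \cite{BM}, to reduce the problem to equations with constants in one unknown. They then proved that such an equation has at most three or infinitely many solutions \cite{NS22}. This bounds by $17$ the size of an independent system in three unknowns with a nonperiodic solution. Very recently, Hamai \cite{Hamai} found a strongly independent system of four equations in three unknowns. He also announced, so far without proof, that $17$ can be replaced by $3$. For $n\ge4$ we know of no earlier bound that is independent of the lengths.

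We prove that $m\le20n-16$ for every $n\ge3$. For three unknowns the argument lowers $17$ to $15$, which is weaker than Hamai's announcement. The idea of passing to one unknown is taken from \cite{NS18}, and the theorem of \cite{NS22} is an essential ingredient.

Section 2 collects the results we quote and derives two lemmas by Saarela's polynomial method. Section 3 shows that every solution of rank $n-1$ has one of two simple forms in the free group (Theorem~\ref{structure}). This takes the place of the Budkina--Markov classification. In Section 4 we count the solutions of each form. This bounds the number of linearly nonequivalent solutions of a system whenever that number is finite (Theorem~\ref{main}), and then the size of a strongly independent system (Theorem~\ref{main2}).

\section{Solutions of word equations and polynomials}

Let $\Xi$ be a set of $n\ge3$ unknowns. An \emph{equation} is a pair $E=(u,v)$ of words over $\Xi$. It is \emph{trivial} if $u=v$, and $\alp(E)$ is the set of unknowns occurring in it. A \emph{solution} is a morphism $h:\Xi^*\to\Sigma^*$ with $h(u)=h(v)$. We write $F(A)$ for the free group on $A$, and we extend morphisms to free groups without comment. For $w\in F(A)$, let $[w]\in\Z^A$ be its vector of exponent sums and $|w|$ the sum of the coordinates of $[w]$. The unit vectors of $\Q^\Xi$ are denoted by $e_x$.

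We use the terminology of \cite{HZ}. The \emph{length type} of $h$ is $L(h)=(|h(x)|)_{x\in\Xi}$. The vectors $\gamma_a(h)=(|h(x)|_a)_{x\in\Xi}$, $a\in\Sigma$, span a space $\Gamma_h\subseteq\Q^\Xi$, whose dimension is the \emph{rank} of $h$. Morphisms $g$ and $h$ are \emph{linearly equivalent} if $\Gamma_g=\Gamma_h$. For a system $T$, let $\nu(T)$ be the number of linear equivalence classes of its solutions of rank $n-1$. The system is \emph{strongly independent} if, for each $E\in T$, some morphism of rank $n-1$ solves $T\setminus\{E\}$ but not $E$.

\begin{theorem}[\cite{HZ}]\label{known}\
\begin{enumerate}
\item A solution of a nontrivial equation has rank at most $n-1$.
\item If $\{E,E'\}$ is strongly independent, then $\nu(\{E,E'\})$ is finite.
\item Let $E,E'$ be nontrivial and let $g,h$ have rank $n-1$. If $h$ solves both equations, while $g$ solves $E$ but not $E'$, then $\Gamma_g\ne\Gamma_h$.
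\end{enumerate}
\end{theorem}

\begin{theorem}\label{one}
Let $S\subseteq\Sigma^*$ be the solution set of a nontrivial equation with constants in one unknown.
\begin{enumerate}
\item If $S$ is finite, then $|S|\le3$ {\rm\cite{NS22}}.
\item If $S$ is infinite, then $S=(pq)^*p$ with $pq$ primitive {\rm\cite{LP}}.
\item If $pq$ is primitive and $S$ contains two words from $(pq)^+p$, then it contains all of them {\rm\cite[Lemma 1]{DP}}.
\end{enumerate}
\end{theorem}

Let $h$ have rank $n-1$, and let $\lambda_h$ be a normal vector of $\Gamma_h$. Up to a scalar, it is the only linear dependence among the vectors $[h(x)]$. In particular, $h$ erases at most one unknown.

\begin{lemma}\label{basis}
Let $h$ have rank $n-1$. If $n-1$ elements generate a subgroup of $F(\Sigma)$ containing $h(\Xi)$, then they form a basis of it. If $(\lambda_h)_z\ne0$, then $h$ is injective on $F(\Xi\setminus\{z\})$.
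\end{lemma}

\begin{proof}
In both cases, $n-1$ elements generate a free group whose image in $\Z^\Sigma$ has rank $n-1$. This free group therefore has rank $n-1$, and any $n-1$ generators of it form a basis.
\end{proof}

Consequently, if $h$ solves a nontrivial equation $E$, then $\lambda_h$ vanishes outside $\alp(E)$.

An equation $(u,v)$ is \emph{balanced} if $[u]=[v]$. The vector $[u]-[v]$ is orthogonal to $\Gamma_h$ for each solution $h$, so an equation with two linearly nonequivalent solutions of rank $n-1$ is balanced. We call a nontrivial balanced equation \emph{irreducible} if no nonempty proper prefixes $u'$ of $u$ and $v'$ of $v$ satisfy $[u']=[v']$. Its two sides begin with different unknowns and end with different unknowns. If we cut a nontrivial balanced equation at all such pairs of prefixes, at least one piece is irreducible, and every solution of the equation solves all the pieces.

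For a solution $g$ of rank $n-1$ of an irreducible equation $E$, put
\[
\Delta_g=\{L\in\Gamma_g\mid L\ge0\text{ and }L_x>0\text{ for some }x\in\alp(E)\}.
\]
This set is convex and contains $L(g)$.

Saarela's encoding can be expressed by the group $\mathcal A=\Z\times\Z[X^{\pm1}]$ with the product $(\ell,p)(\ell',p')=(\ell+\ell',p+X^\ell p')$. If a morphism $x\mapsto(L_x,p_x)$ from $\Xi^*$ to $\mathcal A$ identifies $u$ and $v$, then the vector $p=(p_x)_{x\in\Xi}$ is orthogonal to
\[
\mathcal S_E(L)=\sum_{u=u'xu''}X^{L\cdot[u']}e_x-\sum_{v=v'xv''}X^{L\cdot[v']}e_x,
\]
where the sums run over all occurrences of all unknowns.

\begin{lemma}\label{sign}
Let $g,h$ be linearly nonequivalent solutions of rank $n-1$ of an irreducible equation $E=(u,v)$. Then $L\mapsto\lambda_h\cdot L$ has a constant nonzero sign on $\Delta_g$.
\end{lemma}

\begin{proof}
Otherwise there is $L\in\Delta_g\cap\Gamma_h$. After scaling, $L=\sum_ak_a\gamma_a(g)$ with integers $k_a$, and likewise for $h$. For $b\in\Sigma$, compose $g$ with the morphism $a\mapsto(k_a,\delta_{ab})$ from $\Sigma^*$ to $\mathcal A$. This gives a vector orthogonal to $\mathcal S_E(L)$ whose value at $X=1$ is $\gamma_b(g)$. Do the same for $h$. The values at $X=1$ of all these vectors span $\Gamma_g+\Gamma_h=\Q^\Xi$. Hence the vectors themselves span $\Q(X)^\Xi$, and $\mathcal S_E(L)=0$.

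Let $u'x$ and $v'y$ be the shortest prefixes of $u$ and $v$ that end with an unknown on which $L$ is positive. The constant term of $\mathcal S_E(L)$ is $[u'x]-[v'y]$. Thus $x=y$ and $[u']=[v']$, contrary to irreducibility.
\end{proof}

Fix an unknown $z$. For $W\in F(\Sigma)$, let $g[W]$ be the homomorphism that sends $z$ to $W$ and agrees with $g$ on the other unknowns. The next lemma turns solutions in the free group into solutions in the free monoid.

\begin{lemma}\label{positive}
Let $g$ be a solution of rank $n-1$ of a system $T$ containing a nontrivial balanced equation $E$, and let $(\lambda_g)_z\ne0$.
\begin{enumerate}
\item Replacing each $x\ne z$ in $E$ by $g(x)$ gives a nontrivial equation in the single unknown $z$.
\item Solutions of $T$ of the form $g[W]$ with $W\in\Sigma^*$ have rank $n-1$. Those with different $|W|$ are linearly nonequivalent.
\item If $W\in F(\Sigma)$, $|W|>0$ and $g[W]$ satisfies $T$, then $g[W']$ is a solution of $T$ for some $W'\in\Sigma^*$ with $|W'|=|W|$.
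\end{enumerate}
\end{lemma}

\begin{proof}
(1) follows from Lemma~\ref{basis}.

(2) The vectors $[g(x)]$, $x\ne z$, are independent. By Theorem~\ref{known}(1), $\Gamma_{g[W]}$ is therefore a hyperplane, and it does not contain $e_z$. The length types in question differ by multiples of $e_z$.

(3) Regard the letters of $\Sigma$ as distinct integers, and define $\Phi:F(\Sigma)\to\mathcal A$ by $\Phi(a)=(1,a)$. This homomorphism is injective on $\Sigma^*$. Let $\Phi(W)=(\ell,R)$. It suffices to find $W'\in\Sigma^*$ with $\Phi(W')=(\ell,R)$.

The equation in (1) has a solution, and its sides have the same length and the same number of occurrences of $z$. After cancelling their longest common prefix, it therefore reads $zU=szV$ with $s\in\Sigma^+$. Substituting $W$ and applying $\Phi$ gives
\[
R+X^\ell p_U=p_s+X^{|s|}R+X^{|s|+\ell}p_V .
\]
Here $\Phi(s)=(|s|,p_s)$, and $p_U,p_V$ are integer combinations of terms $X^k$ and $X^kR$ with $k\ge0$. If the lowest exponent in $R$ were negative, it would occur only in the first summand on the left. So $R$ has no negative exponent. The mirror argument at the right end of the equation shows that all exponents in $R$ are less than $\ell$. Finally, $R\equiv p_s+X^{|s|}R$ modulo $X^\ell$. Hence we can take for $W'$ the prefix of $s^\ell$ of length $\ell$.
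\end{proof}

\section{Word equations and free groups}

Let $h$ have rank $n-1$, and let $G_h$ be the subgroup of $F(\Sigma)$ generated by $h(\Xi)$.
\begin{itemize}
\item We say that $h$ is of \emph{type $(z)$} if $h(z)=h(\omega)$ for some $\omega\in F(\Xi\setminus\{z\})$.
\item For $z\ne t$ and $C=\Xi\setminus\{z,t\}$, we say that $h$ is of \emph{type $(z,t)$} if there are $c\in G_h$, integers $a,b\ge2$ and elements
\[
P=\alpha_zz\beta_z,\qquad Q=\alpha_tt\beta_t\qquad(\alpha_z,\beta_z,\alpha_t,\beta_t\in F(C))
\]
such that $h(P)=c^a$ and $h(Q)=c^b$.
\end{itemize}
We call these morphisms of the \emph{first} and of the \emph{second kind}, respectively. A morphism may have several types.

By Lemma~\ref{basis}, a basis of $G_h$ is formed by $h(\Xi\setminus\{z\})$ in the first case, and by $h(C)$ together with $c$ in the second. We can take $\lambda_h=e_z-[\omega]$ and $\lambda_h=b[P]-a[Q]$, respectively. The integers $a,b$ are coprime, because $h(\Xi)$ generates $G_h$.

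Let $h$ be of type $(z,t)$. Then $C\cup\{P,Q\}$ is a basis of $F(\Xi)$. In this basis, each word over $\Xi$ has a unique expression
\[
\kappa_0R_1\kappa_1\cdots R_k\kappa_k ,
\]
where $\kappa_i\in F(C)$, the elements $\kappa_1,\dots,\kappa_{k-1}$ are nontrivial, and $R_i\in\{P,Q\}^+$. We call the $R_i$ \emph{runs}. Their terms correspond to the occurrences of $z$ and $t$. Two successive occurrences $e,e'$ of unknowns from $\{z,t\}$ lie in the same run if and only if the word between them equals $\beta_e\alpha_{e'}$. We then call them a \emph{linked pair}.

For $i,j\ge1$, let $h_{i,j}$ agree with $h$ on $C$ and send $P,Q$ to $c^i,c^j$. The normal form in a free product gives the following criterion.
\begin{itemize}
\item[($*$)] $h_{i,j}$ satisfies an equation if and only if its sides have the same sequence $\kappa_0,\dots,\kappa_k$ and corresponding runs have equal weights, where $P$ has weight $i$ and $Q$ has weight $j$.
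\end{itemize}

\begin{lemma}\label{runs}
Let $h$ of type $(z,t)$ solve $(u,v)$, where $u$ and $v$ begin with different unknowns.
\begin{enumerate}
\item One of the two first runs begins with $P$ and the other with $Q$. Both have at least two terms, and each of $P,Q$ occurs in one of them in a noninitial position.
\item Conjugating $P,Q$ by an element of $F(C)$, and $c$ accordingly, we can achieve $\kappa_0=1$. After this normalization, $P$ and $Q$ depend only on $(u,v)$, $z$ and $t$.
\item $|c|>0$.
\end{enumerate}
If $u$ and $v$ end with different unknowns, the mirror image of {\rm(1)} holds for the last runs.
\end{lemma}

\begin{proof}
(1) Runs exist because $u\ne v$. Let $u$ begin with $u_0e$ and $v$ with $v_0e'$, where $u_0,v_0\in C^*$ and $e,e'\in\{z,t\}$. Then $\kappa_0=u_0\alpha_e^{-1}=v_0\alpha_{e'}^{-1}$. If $e=e'$, this gives $u_0e=v_0e'$, which is excluded. The two first runs have the same weight with respect to $(a,b)$. If any of the remaining assertions failed, one of $a,b$ would divide the other.

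(2) Conjugate by $\kappa_0$, so that $\alpha_e=u_0$ and $\alpha_{e'}=v_0$. The first two occurrences of unknowns from $\{z,t\}$ are linked, both in $u$ and in $v$. This determines $\beta_e$ and $\beta_{e'}$.

(3) Each of $z,t$ is the right member of a linked pair. So there is a linked pair $z,z$, or a linked pair $t,t$, or both $z,t$ and $t,z$. Thus one of $P$, $Q$, $PQ$ is conjugate to a word over $\Xi$ containing $z$ or $t$, and the image of this word is nonempty.
\end{proof}

We shall use Fox derivatives \cite{Fox}. If $y$ belongs to a basis of a free group $G$, then $\partial_y:G\to\Z G$ is defined by $\partial_y(ww')=\partial_yw+w\,\partial_yw'$, by $\partial_yy=1$, and by vanishing on the rest of the basis. Each occurrence of $y^{\pm1}$ in the reduced word $w$ contributes to $\partial_yw$ one signed prefix of $w$, and these prefixes are distinct. Recall also that $G$ has a total order invariant under multiplication on both sides, and that $\Z G$ has no zero divisors.

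\begin{theorem}\label{structure}
Every solution of rank $n-1$ of a nontrivial equation is of the first or of the second kind.
\end{theorem}

\begin{proof}
Let $h$ be such a solution. We use induction on $\sum_x|h(x)|$. If $h$ erases an unknown, or if two unknowns have the same image, then $h$ is of the first kind. Assume that neither happens.

After cancellation, the sides of the equation begin with different unknowns $x$ and $y$, where $h(x)$ is a proper prefix of $h(y)$. Define $h'(y)=h(x)^{-1}h(y)$, and let $h'$ agree with $h$ elsewhere. Then $h'$ is nonerasing, has rank $n-1$, and $G_{h'}=G_h=:G$. Substitute $xy$ for $y$ in the equation and cancel the initial $x$. Take the shortest nonempty prefixes $u,v$ of the two sides with $h'(u)=h'(v)$. They have the following properties.
\begin{itemize}
\item[(a)] The word $u$ begins with $y$. Every other occurrence of $y$ in $u$ or $v$ is immediately preceded by $x$.
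\item[(b)] No nonempty proper prefixes of $u$ and $v$ have the same image under $h'$.
\end{itemize}
In particular, $u$ and $v$ differ in their first unknowns and in their last unknowns.

By induction, $h'$ is of one of the two kinds. For the rest of the proof we identify each unknown with its image under $h'$. Thus $h$ arises by replacing the element $y$ of $G$ by $xy$. If $h'$ is of type $(z)$ with $x\ne z$, or of type $(z,t)$ with $x\notin\{z,t\}$, then $h$ has the same type. So we may assume $x=z$.

\smallskip
\emph{Case 1: $h'$ is of type $(z)$.}
Write $G=K*\gen y$, where $K$ is generated by the unknowns other than $y$ and $z$. Let $M\subseteq G$ consist of the prefixes preceding the occurrences of $z$ in $u$ and in $v$. This set is nonempty, since the other unknowns form a basis. By (a) and (b), different occurrences give different elements of $M$. By (a), the equality $\partial_yu=\partial_yv$ takes the form
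\begin{equation}\label{fox}
f\cdot\partial_yz=-1-f'z,
\end{equation}
where $f$ has support $M$ and $f'$ has support contained in $M$. Fix $\mu\in M$, and let $\gen c$ be the centralizer of the nontrivial element $\mu z$. The support of the right side of \eqref{fox} is contained in $Mz\gen c$.

We claim that the support of $\partial_yz$ is contained in $z\gen c$. We use the known fact that the cosets of $\gen c$ can be ordered invariantly (cf.\ \cite{ADS}). Take a two-sided invariant order $<$ on $G$. Compare $w$ and $w'$ first by $wcw^{-1}$ and $w'cw'^{-1}$, and by $<$ in case of a tie. This gives a left invariant total order $\prec$ in which the cosets $w\gen c$ are intervals.

Suppose that the claim fails. After reversing the order if necessary, the $\prec$-greatest element $d$ of the support of $\partial_yz$ lies above $z\gen c$. Choose $m\in M$ with $md$ greatest. The element $md$ arises only once in the product $f\cdot\partial_yz$, so it belongs to its support. But for each $m'\in M$ we have $md\succeq m'd$, and $m'd$ lies above $m'z\gen c$. This contradicts \eqref{fox} and proves the claim.

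Write $z=k_0y^{\varepsilon_1}k_1\cdots y^{\varepsilon_l}k_l$ in reduced form, with $k_i\in K$ and $\varepsilon_i=\pm1$. If $l=0$, then $h$ is of type $(z)$. If $l=1$, then $K$ and $z$ generate $G$, and $h$ is of type $(y)$.

Let $l\ge2$ and put $\varepsilon_{l+1}=1$. List the terms of $\partial_yz$ in order, followed by $z$. By the claim, the quotient of any two consecutive elements of this list lies in $\gen c$. Thus, for $1\le i\le l$, the group $\gen c$ contains
\[
yk_i,\qquad k_iy^{-1},\qquad yk_iy^{-1}\qquad\text{or}\qquad k_i,
\]
according as $(\varepsilon_i,\varepsilon_{i+1})$ is $(1,1)$, $(-1,-1)$, $(1,-1)$ or $(-1,1)$. For $i<l$, this element is nontrivial.

Suppose first that the exponent sum of $y$ in $c$ is zero. Then the signs alternate, and $\gen c$ contains $yk_{l-1}y^{-1}\ne1$. This element commutes with no nontrivial element of $K$, so $k_l=1$ and $l=2$. Hence $zy=k_0yk_1$, and $h$ is of type $(z)$.

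Otherwise $\varepsilon_1=\dots=\varepsilon_l$, and we may assume $c=yk$ with $k\in K$. Depending on the common sign, we get
\[
z=k_0c^l,\quad zy=k_0c^{l+1}k^{-1}\qquad\text{or}\qquad z=k_0kc^{-l},\quad zy=k_0kc^{-(l-1)}k^{-1}.
\]
So $h$ is of type $(z,y)$, except in the second alternative with $l=2$, where it is of type $(z)$.

\smallskip
\emph{Case 2: $h'$ is of type $(z,t)$.}
Normalize $P$ and $Q$ with respect to $(u,v)$. By Lemma~\ref{runs}, each of $z,t$ is the right member of some linked pair and the left member of some linked pair.

If $y=t$, then (a), applied to a linked pair with right member $t$, gives $\beta_z\alpha_t=1$. Hence $zt=\alpha_z^{-1}c^{a+b}\beta_t^{-1}$, and $h$ is of type $(z,t)$.

Let $y\ne t$, and let $K$ be generated by the unknowns other than $y,z,t$. By (a), one of $\alpha_z,\alpha_t$ lies in $yK$ and the other in $K$. Also by (a), a maximal $\{z,t\}$-free factor of $u$ or $v$ lies in $K$ if it follows $t$, and in $\{1,y\}K$ if it follows $z$. A linked pair with left member $t$ shows that $\beta_t\in K\cup Ky^{-1}$. Comparing the last elements $\kappa_k$ of $u$ and $v$ shows that $\beta_z\in\{1,y\}K\beta_t$.

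There is $e\in\{z,t\}$ with $\beta_t\alpha_e\notin K$. A linked pair with right member $e$ must have left member $z$, so $\beta_z\alpha_e\in\{1,y\}K$. If $\beta_t\in K$, then $\beta_z\in\{1,y\}K$ and $\alpha_e\in yK$. If $\beta_t\in Ky^{-1}$, then $\beta_z\in\{1,y\}Ky^{-1}$ and $\alpha_e\in K$. In both cases the normal form in $K*\gen y$ forces $\beta_z=1$.

Four possibilities remain. The table gives $z$, $t$ and $zy$ up to factors from $K$ on either side.
\[
\begin{array}{cc|c|ccc|c}
\alpha_z\in&\beta_t\in&r&z&t&zy&\text{type of }h\\ \hline
K&K&y^{-1}c^b&c^a&r&c^{a+b}r^{-1}&(z,y)\\
K&Ky^{-1}&c^ay&c^a&r^{-1}c^br&r&(z,t)\\
yK&K&y^{-1}c^a&r&c^b&rc^ar^{-1}&(y,t)\\
yK&Ky^{-1}&y^{-1}c^a&r&c^{a+b}r^{-1}&rc^ar^{-1}&(y,t)
\end{array}
\]
In each row, $h$ is of the second kind.
\end{proof}

For linearly nonequivalent morphisms $g,h$ of rank $n-1$, write $g<_zh$ if $L(g)+se_z\in\Gamma_h$ for some $s>0$. When $(\lambda_h)_z>0$, this means that $\lambda_h\cdot L(g)<0$.

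A solution $h$ of rank $n-1$ of an irreducible equation $E$ is \emph{regular} if $(\lambda_h)_x\ne0$ for all $x\in\alp(E)$. A regular solution is nonerasing. The next lemma shows that types propagate between regular solutions.

\begin{lemma}\label{propagate}
Let $g$ of type $(z)$ and $h$ of type $(t)$ be regular solutions of an irreducible equation $E=(u,v)$. If $g<_zh$, then $g$ is also of type $(t)$.
\end{lemma}

\begin{proof}
We may assume $z\ne t$. Both unknowns occur in $E$. For $x\in\alp(E)$, let $\Psi_x(L)$ be the minimum of $L\cdot[\pi x\sigma]$, where $\pi$ is the word preceding the first $x$ in $u$ or in $v$, and $\sigma$ is the word following the last $x$ in $u$ or in $v$. Put
\[
S_x=\sum_{u=u'xu''}g(u')-\sum_{v=v'xv''}g(v')\in\Z G_g .
\]
Let $D$ be the derivative of $g(z)$ with respect to $g(t)$ in the basis $g(\Xi\setminus\{z\})$. Differentiating $g(u)=g(v)$ gives $S_t=-S_zD$.

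A positive vector $L\in\Gamma_g$ defines a grading of $\Z G_g$ in which $g(x)$ has degree $L_x$. The \emph{width} of a nonzero element is the difference between its highest and lowest degrees. Lowest and highest homogeneous parts are multiplicative, so widths add under multiplication.

By regularity and Lemma~\ref{basis}, $g$ solves no nontrivial equation that omits an unknown $x\in\alp(E)$. Hence the terms of $S_x$ given by the first $x$ in $u$ and the first $x$ in $v$ do not cancel. The same holds for the last occurrences. Thus $S_x$ has width $L\cdot[u]-\Psi_x(L)$, and
\begin{equation}\label{width}
\Psi_z(L)-\Psi_t(L)=\operatorname{width}(D)\ge0 .
\end{equation}
The same argument applied to $h$ gives
\begin{equation}\label{width2}
\Psi_t(L')\ge\Psi_z(L')\qquad\text{for all positive }L'\in\Gamma_h .
\end{equation}

From now on let $L=L(g)$, and let $\pi_x,\sigma_x$ attain $\Psi_x(L)$. All terms of $S_x$ are prefixes of $g(u)$, so the lowest part of $S_x$ is the single term $\pm g(\pi_x)$. Therefore the lowest part of $D$ is the single term $\pm g(\pi_z)^{-1}g(\pi_t)$.

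We claim that $\pi_t$ contains $z$ at most once. Suppose that it contains $z$ at least twice. Then $|g(\pi_z)|<|g(\pi_t)|$, so $\pi_z$ does not contain $t$. For $w\in G_g$, let $\|w\|$ be the number of letters $g(t)^{\pm1}$ in its reduced form. The element $g(\pi_z)^{-1}g(\pi_t)$ is a term of $D$, hence a prefix of the reduced form of $g(z)$. It follows that $\|g(\pi_t)\|\le\|g(z)\|$.

On the other hand, let $K$ be generated by $g(\Xi\setminus\{z,t\})$. Write $g(z)\in KwK$, where the reduced word $w$ begins and ends with $g(t)^{\pm1}$. By regularity, the exponent sum of $g(t)$ in $w$ is nonzero. So for $j\ge2$ we have $\|w^j\|>\|w\|$, and $w^j$ has the same first and last letters as $w$. Now $g(\pi_t)$ is an alternating product of elements of $K$ and positive powers of $w$, with total exponent at least two and with the inner factors from $K$ nontrivial. Hence $\|g(\pi_t)\|>\|g(z)\|$, a contradiction. This proves the claim.

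By symmetry, $\sigma_t$ contains $z$ at most once. If both $\pi_t$ and $\sigma_t$ contained $z$, we would have $\Psi_t(L)>\Psi_z(L)$, contrary to \eqref{width}. So $\pi_tt\sigma_t$ contains $z$ at most once.

Take $s>0$ with $L'=L+se_z\in\Gamma_h$. By \eqref{width2},
\[
\Psi_z(L)+s=\Psi_z(L')\le\Psi_t(L')\le L'\cdot[\pi_tt\sigma_t]\le\Psi_t(L)+s .
\]
By \eqref{width}, $D$ has width zero, so it is a single term. Thus $g(t)^{\pm1}$ occurs exactly once in the reduced form of $g(z)$. Solving for $g(t)$ shows that $g$ is of type $(t)$.
\end{proof}

\section{Independent systems of word equations}

In the next four lemmas, $T$ is a system with $2\le\nu(T)<\infty$, and $\HH$ contains one representative of each class of its solutions of rank $n-1$. The system contains a nontrivial equation, which is balanced. Add an irreducible piece $E=(u,v)$ of this equation to $T$. This does not change the solutions. Regularity and the sets $\Delta_g$ refer to $E$.

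\begin{lemma}\label{two}
For $g\in\HH$ and $z\in\Xi$, at most two members $h\in\HH$ of type $(z)$ satisfy $g<_zh$.
\end{lemma}

\begin{proof}
Suppose that $h_1,h_2,h_3$ do. Let $h_i(z)=h_i(\omega_i)$ with $\omega_i\in F(\Xi\setminus\{z\})$, and let $L(g)+s_ie_z\in\Delta_{h_i}$ with $s_i>0$. By Lemma~\ref{sign}, the numbers $s_i$ are distinct and $(\lambda_g)_z\ne0$. Since $\lambda_{h_i}=e_z-[\omega_i]$, we have $|g(\omega_i)|=|g(z)|+s_i$.

As $h_i$ is injective on $F(\Xi\setminus\{z\})$, the substitution $z\mapsto\omega_i$ turns each equation of $T$ into an identity of this group. Hence $g[g(\omega_i)]$ satisfies $T$. By Lemma~\ref{positive}(3), there are four words $W$ of different lengths, including $g(z)$, such that $g[W]$ solves $T$.

Apply Theorem~\ref{one}(1),(2) to the equation from Lemma~\ref{positive}(1). The four words lie in a set $(pq)^*p$ with $pq$ primitive. By Theorem~\ref{one}(3), $g[W]$ solves every equation of $T$ for all $W\in(pq)^+p$. Lemma~\ref{positive}(2) gives $\nu(T)=\infty$, a contradiction.
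\end{proof}

Let $V$ be a nonempty proper subset of $\alp(E)$. Let $\HH_V$ be the set of $h\in\HH$ for which $\lambda_h$ can be chosen positive on $V$ and negative on $\alp(E)\setminus V$. Let $\II_V$ consist of those members of $\HH_V$ that are of type $(z)$ for some $z\in V$. Every regular member of $\HH$ of the first kind lies in some $\II_V$.

\begin{lemma}\label{first}\
\begin{enumerate}
\item The set $\HH_V$ can be linearly ordered so that $g<_zh$ for all $z\in V$ whenever $g$ precedes $h$.
\item The members of $\II_V$ have a common type $(t)$ with $t\in V$, and $|\II_V|\le3$.
\item $\HH_V$ is nonempty for at most $4n-6$ sets $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Fix $x\in V$ and $y\in\alp(E)\setminus V$. For $h\in\HH_V$ there is $r_h>0$ with $e_y+r_he_x\in\Delta_h$. By Lemma~\ref{sign}, these numbers are distinct. If $r_g<r_h$, then $\lambda_h$ is negative at $e_y+r_ge_x$, and therefore also at $L(g)$.

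(2) Let the last member of $\II_V$ be of type $(t)$ with $t\in V$. By Lemma~\ref{propagate}, all the others are of type $(t)$ as well. Now apply Lemma~\ref{two} with $g$ the first member of $\II_V$.

(3) Let $g\in\HH_V$ and $h\in\HH_{V'}$ be distinct. If $V$ split both $V'$ and its complement in $\alp(E)$, then $\Delta_g$ would contain a vector supported in $V'$ and a vector supported in that complement. This contradicts Lemma~\ref{sign}.

Fix $x\in\alp(E)$. It follows that any two sets $V$ with $x\notin V$ and $\HH_V\ne\emptyset$ are nested or disjoint. A family of nonempty subsets of an $(n-1)$-element set with this property has at most $2n-3$ members. The remaining sets $V$ are their complements.
\end{proof}

We turn to solutions of the second kind. Their elements $P,Q$ will always be normalized with respect to $E$, as in Lemma~\ref{runs}(2).

\begin{lemma}\label{slope}
Let $h\in\HH$ be of type $(z,t)$, with elements $P,Q$. If $g\in\HH$ satisfies $g(P)=d^i$ and $g(Q)=d^j$ for some $d\in F(\Sigma)$ and $i,j\ge1$, then $g=h$. In particular, $h$ is the only member of $\HH$ of type $(z,t)$.
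\end{lemma}

\begin{proof}
By Lemma~\ref{basis}, $d$ and $g(C)$ form a basis of the group they generate. So $g$ satisfies the same equations as $h_{i,j}$.

Suppose $g\ne h$. Then $(i,j)$ is not proportional to $(a,b)$, since $j[P]-i[Q]$ is normal to $\Gamma_g$. By ($*$), corresponding runs in each equation of $T$ have the same number of terms $P$ and the same number of terms $Q$. Hence $h_{k,b}$ satisfies $T$ for every $k>a$. This homomorphism is of the form $h[W]$ with $|W|=|h(z)|+(k-a)|c|$, and $|c|>0$. Lemma~\ref{positive} gives $\nu(T)=\infty$, a contradiction.

The last statement follows from Lemma~\ref{runs}(2).
\end{proof}

\begin{lemma}\label{second}
At most $7n$ regular members of $\HH$ are of the second kind.
\end{lemma}

\begin{proof}
For each of them choose a type $(z,t)$, named so that the first run of $u$ begins with $P$ and the first run of $v$ begins with $Q$. We distinguish three cases.

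\smallskip
\emph{The first run of $v$ contains $P$.} The words preceding the first $z$ in $u$ and in $v$ are $\alpha_z$ and $Q^k\alpha_z$ with $k\ge1$. Since $Q$ is not a proper power, $z$ determines $\alpha_z$ and $Q$.

The two last runs together contain $P$ at least twice. If the last run of $u$ contains it twice, then the word between the last two occurrences of $z$ in $u$ lies in $\beta_z\gen Q\alpha_z$. The same holds for $v$. Otherwise both last runs contain $P$. The words $\sigma,\sigma'$ following the last $z$ in $u$ and in $v$ then satisfy $\sigma'\sigma^{-1}=\beta_zQ^i\beta_z^{-1}$ with $i\ne0$. In each of these three situations, $z$ determines the coset $\beta_z\gen Q$, and hence $P\gen Q$.

So two solutions $h,h'$ with the same $z$ and in the same situation have $Q'=Q$ and, after exchanging them if necessary, $P=P'Q^j$ with $j\ge0$. By Lemma~\ref{slope}, $h=h'$. This case accounts for at most $3n$ solutions.

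\smallskip
\emph{The first run of $u$ contains $Q$.} By symmetry, there are at most $3n$ such solutions.

\smallskip
\emph{The first runs are a power of $P$ and a power of $Q$.} We show that $z$ determines the solution, which leaves at most $n$ possibilities. Let $h$ of type $(z,t)$ and $h'$ of type $(z,t')$ both fall under this case. If $t=t'$, then $h=h'$ by Lemma~\ref{slope}. Otherwise we may assume that the first $t$ in $v$ precedes the first $t'$.

Both first runs have at least two terms. So $P=P'=\alpha_zzw\alpha_z^{-1}$, where $w$ is the word between the first two occurrences of $z$ in $u$. This element contains neither $t$ nor $t'$. Similarly, $Q=\alpha_ttm\alpha_t^{-1}$ and $[Q']=[t'm']$, where $m$ and $m'$ are the words between the first two occurrences in $v$ of $t$ and of $t'$, respectively.

Regularity of $h$ shows that $t'$ occurs in $m$, and regularity of $h'$ shows that $t$ occurs in $m'$. Therefore $t'$ occurs exactly once in $m$, and so exactly once in $Q$. Thus $h$ is also of type $(z,t')$, and $h=h'$ by Lemma~\ref{slope}.
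\end{proof}

We can now bound the number of classes of solutions.

\begin{theorem}\label{main}
Let $T$ be a system of word equations in $n\ge3$ unknowns. If $\nu(T)$ is finite, then $\nu(T)\le20n-18$. If moreover $n=3$, then $\nu(T)\le14$. In particular, these bounds hold for every pair of strongly independent equations.
\end{theorem}

\begin{proof}
We may assume $\nu(T)\ge2$ and use the notation above. By Lemma~\ref{sign}, for each $x\in\alp(E)$ there is at most one $h\in\HH$ with $e_x\in\Gamma_h$. So at most $n$ members of $\HH$ are not regular. Theorem~\ref{structure} and Lemmas \ref{first} and \ref{second} give
\[
\nu(T)\le n+3(4n-6)+7n=20n-18 .
\]

Let $n=3$. By Lemma~\ref{slope}, at most three members of $\HH$ are of the second kind. If $E$ contains only two unknowns, then $\nu(T)\le2+2\cdot3+3$. So assume $\alp(E)=\Xi$.

Write $\bar x=\Xi\setminus\{x\}$, and call $x$ \emph{active} if the set $\HH_{\{x\}}=\HH_{\bar x}$ is nonempty. Let $k$ be the number of active unknowns. If $h\in\HH_{\{x\}}$, then no $g\in\HH$ has $e_x\in\Gamma_g$. Otherwise $\lambda_h$ would have opposite signs at the points $e_x$ and $L(g)-|g(x)|e_x$ of $\Delta_g$. Hence at most $3-k$ members are not regular.

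For an active $x$, let $g_x$ be the first member of $\HH_{\bar x}$. Put $i_x=|\II_{\bar x}\setminus\{g_x\}|$ and $o_x=|\II_{\{x\}}|\le3$. The number of regular members of the first kind is at most
\[
N=\sum_{x\text{ active}}(1+i_x+o_x).
\]
If $t\ne x$ and $h\in\HH_{\{t\}}$, then $g_x<_th$, because $\Delta_{g_x}$ contains a vector whose $t$-coordinate is zero. Choose $t(x)\ne x$ so that all members of $\II_{\bar x}$ are of type $(t(x))$. Lemma~\ref{two} gives $o_t\le2$ for every $t\ne x$, and $i_x+o_{t(x)}\le2$.

It follows that $N\le6$ for $k\le1$, and $N\le10$ for $k=2$. For $k=3$, the map $x\mapsto t(x)$ takes at least two values, so $N\le3+2\cdot2+2+2=11$. In every case, $\nu(T)\le N+(3-k)+3\le14$.

The last statement follows from Theorem~\ref{known}(2).
\end{proof}

The passage from two equations to a whole system is the same as in \cite{HZ}.

\begin{theorem}\label{main2}
A strongly independent system in $n\ge3$ unknowns has at most $20n-16$ equations, and at most $20n-17$ if it has a solution of rank $n-1$. For $n=3$, these numbers can be replaced by $16$ and $15$.
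\end{theorem}

\begin{proof}
Let the system be $\{E_1,\dots,E_m\}$ with $m\ge3$. Choose $h_i$ of rank $n-1$ solving all the equations except $E_i$. By Theorem~\ref{known}(3), these morphisms are pairwise linearly nonequivalent, and none is linearly equivalent to a solution of the whole system. Hence $\nu(\{E_1,E_2\})$ is at least $m-2$, and at least $m-1$ if the system has a solution of rank $n-1$. Apply Theorem~\ref{main}.
\end{proof}

\begin{corollary}
An independent system in three unknowns with a nonperiodic solution has at most $15$ equations.
\end{corollary}

\begin{proof}
If there are at least two equations, then all of them are balanced \cite{HN,Saarela}, so they hold for all periodic morphisms. Independence is therefore witnessed by nonperiodic morphisms. A nonperiodic solution of a nontrivial equation is the composition of a principal solution of rank two \cite{HZ} with an injective morphism, and the two solutions satisfy the same equations. Thus the system is strongly independent and has a solution of rank two.
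\end{proof}

\begin{remark}
The second kind cannot be omitted from Theorem~\ref{structure}, even for common solutions of strongly independent equations. The morphism $(x,y,z)\mapsto(a^2,a^3,b)$ is of type $(x,y)$ and is not of the first kind. It solves both $(xy,yx)$ and $(x^3zy^2,y^2zx^3)$. The morphism $(a,a,b)$ solves only the former equation, and $(a^2ba^2,a,ba^4ba^4b)$ solves only the latter.
\end{remark}

\begin{remark}
We do not expect Theorem~\ref{main2} to be optimal. Hamai's example \cite{Hamai}, with the additional unknowns sent to new letters, gives a strongly independent system of four equations for every $n\ge3$. We know of no larger one, and we have not been able to decide whether four, or any absolute constant, is an upper bound. For $n\ge4$, the problem also remains open when independence is witnessed by solutions of rank less than $n-1$.
\end{remark}

\begin{thebibliography}{99}

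\bibitem{AL} M. H. Albert and J. Lawrence, A proof of Ehrenfeucht's conjecture, \emph{Theoret. Comput. Sci.} 41 (1985), 121--123.

\bibitem{ADS} Y. Antol\'\i n, W. Dicks and Z. \v Suni\'c, Left relatively convex subgroups, in: \emph{Topological Methods in Group Theory}, Cambridge University Press, 2018.

\bibitem{BM} L. G. Budkina and Al. A. Markov, $F$-semigroups with three generators, \emph{Mat. Zametki} 14 (1973), 267--277.

\bibitem{DP} R. D\c abrowski and W. Plandowski, On word equations in one variable, \emph{Algorithmica} 60 (2011), 819--828.

\bibitem{Fox} R. H. Fox, Free differential calculus. I, \emph{Ann. of Math.} 57 (1953), 547--560.

\bibitem{Guba} V. S. Guba, Equivalence of infinite systems of equations in free groups and semigroups to finite subsystems, \emph{Mat. Zametki} 40 (1986), 321--324.

\bibitem{Hamai} R. Hamai, Four independent word equations in three variables for which every triple has a nonperiodic solution, arXiv:2612.14075 (2026).

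\bibitem{HN} T. Harju and D. Nowotka, On the independence of equations in three variables, \emph{Theoret. Comput. Sci.} 307 (2003), 139--172.

\bibitem{HZ} \v S. Holub and J. \v Zemli\v cka, Algebraic properties of word equations, \emph{J. Algebra} 434 (2015), 283--301; arXiv:1403.1951.

\bibitem{KP} J. Karhum\"aki and W. Plandowski, On the defect effect of many identities in free semigroups, in: \emph{Mathematical Aspects of Natural and Formal Languages}, World Scientific, 1994.

\bibitem{LP} M. Laine and W. Plandowski, Word equations with one unknown, \emph{Internat. J. Found. Comput. Sci.} 22 (2011), 345--375.

\bibitem{NS18} D. Nowotka and A. Saarela, One-variable word equations and three-variable constant-free word equations, \emph{Internat. J. Found. Comput. Sci.} 29 (2018), 935--950.

\bibitem{NS22} D. Nowotka and A. Saarela, An optimal bound on the solution sets of one-variable word equations and its consequences, \emph{SIAM J. Comput.} 51 (2022), 1--18.

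\bibitem{Saarela} A. Saarela, Systems of word equations, polynomials and linear algebra: a new approach, \emph{European J. Combin.} 47 (2015), 1--14.

\end{thebibliography}

\end{document}
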